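# Lifting coalgebraic logics to semi-primal varieties: a short proof without duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurz, Poiger and Teheux lift a classical coalgebraic logic to a logic whose truth values form a semi-primal algebra. They prove that the lifting preserves one-step completeness and expressivity when the functors involved preserve monomorphisms and epimorphisms. We give a short elementary proof: the end defining the lifted functor is a subalgebra of a single Boolean power, and on it the lifted semantics is the classical semantics applied coordinatewise. The proof needs no hypotheses on the functors and also gives the converse implications. As a by-product, we lift every presentation by operations and equations explicitly.

## 1. Introduction

Throughout, $D$ is a finite algebra with a bounded lattice reduct in which $0\ne1$. We assume that $D$ is *semi-primal*: every operation $D^n\to D$, $n\geq1$, that preserves all subalgebras is a term operation. Let $\mathcal A$ be the variety generated by $D$.

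A *classical coalgebraic logic* for $T:\mathsf{Set}\to\mathsf{Set}$ is an endofunctor $L$ of Boolean algebras together with a natural transformation $\delta_X:L(2^X)\to 2^{TX}$. Kurz, Poiger and Teheux [1] construct from it a $D$-valued logic $(L',\delta')$, its *lifting*. We recall all definitions in Section 3.

**Previous results.** The main theorem of [1] (Theorems 3.7 and 3.8) says that if $L$ and $T$ preserve monomorphisms and epimorphisms, then $(L',\delta')$ inherits each of one-step completeness and expressivity from $(L,\delta)$. See also Poiger's thesis [4]. The primal case is due to Kurz and Poiger [2]. I know of no other proof in the semi-primal case.

The proof in [1] studies $L'$ through the Keimel–Werner duality [5]. It first describes lifted functors on labelled Stone spaces and labelled sets (Propositions 2.6 and 3.4), using preservation of images and Trnková's intersection theorem [6], adapted to Stone spaces. This is where the hypotheses on $L$ and $T$ enter. Expressivity then requires two coherence identities (Lemma 3.2(iv)) and a chase through three squares of natural transformations.

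**What is new.** We prove the following without any of these steps.

> **Theorem A.** Let $T$, $L$ and $\delta$ be arbitrary. Then $(L',\delta')$ is one-step complete if and only if $(L,\delta)$ is, and it is expressive if and only if $(L,\delta)$ is.

The proof uses only the definitions of [1], and none of its lemmas. We keep from [1, 2] the strategy of comparing $\delta'$ with $\delta$ on Boolean elements. The new step is Lemma 2(a), which computes $L'$ directly and so replaces the passage through the dual category.

Lemma 1 is known in substance [3], and we include its short proof. It goes back to Foster's Boolean powers [7] and Moisil's determination principle (see [8]).

Section 5 is not needed for Theorem A. It uses Lemma 2 to axiomatize $L'$ whenever $L$ has a presentation. In this generality [1] proves only that a presentation exists, and leaves open how to find one.

## 2. Boolean coordinates

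The letters $S,R$ denote subalgebras of $D$. The least subalgebra is $E$; its elements are the values of constant terms.

Every subalgebra contains $0$ and $1$, so the characteristic function $\chi_d:D\to\{0,1\}$ of each singleton $\{d\}$ is a term operation. For $A\in\mathcal A$, the *skeleton*
$$A^\circ=\{a\in A:\chi_1(a)=a\}$$
is a Boolean algebra under $\wedge,\vee,0,1$ and $\neg=\chi_0$, because the required identities hold in $D$. A homomorphism $h$ restricts to a Boolean homomorphism $h^\circ$.

For a Boolean algebra $B$, the *Boolean power* $S[B]$ consists of the families $p=(p_d)_{d\in D}$ of pairwise disjoint elements of $B$ with join $1$ and with $p_d=0$ for $d\notin S$. Its operations are
$$f(p^1,\dots,p^n)_d=\bigvee_{f(d_1,\dots,d_n)=d}p^1_{d_1}\wedge\dots\wedge p^n_{d_n}.$$
A Boolean homomorphism $g$ induces a homomorphism $S[g]$ by acting on each coordinate.

Identifying a function with its family of fibres gives $S[2^X]=S^X$. Finitely generated Boolean algebras are finite powersets, so any finite calculation in $S[B]$ can be done pointwise in $S$. In particular $S[B]\in\mathcal A$.

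We identify $b\in B$ with the family having $p_1=b$ and $p_0=\neg b$. Then $S[B]^\circ=B$, $S[g]^\circ=g$ and $\chi_d(p)=p_d$.

**Lemma 1.** *The map $a\mapsto(\chi_d(a))_{d\in D}$ identifies each $A\in\mathcal A$ with an algebra satisfying*
$$E[A^\circ]\subseteq A\subseteq D[A^\circ],$$
*and each homomorphism $h$ with a restriction of $D[h^\circ]$. Consequently:*

*(a) $h$ is determined by $h^\circ$, and $h$ is injective if and only if $h^\circ$ is.*

*(b) The map $h\mapsto h^\circ$ gives bijections*
$$\operatorname{Hom}(A,D[B])\cong\operatorname{Hom}(A^\circ,B),\qquad \operatorname{Hom}(E[B],A)\cong\operatorname{Hom}(B,A^\circ).$$

*Proof.* That the $\chi_d(a)$ form a partition of $1$ in $A^\circ$, and that the map preserves the operations, are identities valid in $D$. So is
$$x\wedge \mathrm{eq}(x,y)=y\wedge \mathrm{eq}(x,y),\qquad\text{where } \mathrm{eq}(x,y)=\bigvee_d\big(\chi_d(x)\wedge\chi_d(y)\big).$$
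If $a,a'$ have the same coordinates, then $\mathrm{eq}(a,a')=1$, so $a=a'$. Thus the map is an embedding.

Each $p\in E[A^\circ]$ equals $\bigvee_{d\in E}(d\wedge p_d)$. This is built from constants and elements of $A^\circ$, so it lies in $A$. Homomorphisms commute with the terms $\chi_d$, so $h$ acts as $D[h^\circ]$.

This gives (a). In both cases of (b), the extension of a Boolean homomorphism $g$ is a restriction of $D[g]$. ∎

Taking $B=2$ in (b) gives a bijection
$$\Phi_A:\operatorname{Hom}(A,D)\to\operatorname{Hom}(A^\circ,2),\qquad u\mapsto u^\circ .$$

## 3. The definitions

This section recalls the setting of [1].

**Labelled sets.** An object of $\mathsf{Set}_D$ is a set $X$ with a subalgebra $v(x)\le D$ for each $x\in X$. A morphism $f:(X,v)\to(Y,w)$ is a map with $w(f(x))\subseteq v(x)$ for all $x$. Monomorphisms are the injective morphisms. Colimits are formed on underlying sets, each point being labelled by the intersection of the labels of its representatives.

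Write $X_S=\{x:v(x)\subseteq S\}$, and write $V^SY$ for the set $Y$ with constant label $S$. The dual adjunction between $\mathsf{Set}_D$ and $\mathcal A$ sends $(X,v)$ to
$$P'(X,v)=\prod_{x\in X}v(x)\subseteq D^X,$$
whose skeleton is $2^X$. It sends $A$ to $\operatorname{Hom}(A,D)$, with each homomorphism labelled by its image.

**The quotients $K_S$.** Let $I_S$ be the ideal of $A^\circ$ generated by all $\chi_d(a)$ with $a\in A$ and $d\notin S$. Let
$$q_S:A^\circ\to K_SA=A^\circ/I_S$$
be the quotient map. A homomorphism $u:A\to D$ takes values in $S$ exactly when $u^\circ$ vanishes on $I_S$. So $K_SA$ is the Boolean algebra dual to $\operatorname{Hom}(A,S)$, which is how [1] describes it. We have $K_DA=A^\circ$, and quotient maps $K_RA\to K_SA$ for $S\subseteq R$.

For $A=P'(X,v)$, the map $q_S$ is the restriction $2^X\to2^{X_S}$. Indeed, every generator of $I_S$ is contained in $X\setminus X_S$. Conversely, $X\setminus X_S=\bigvee_{d\notin S}\chi_d(a)$ if we choose $a\in A$ with $a(x)\notin S$ for all $x\notin X_S$.

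**The lifting** [1, Definitions 2.4, 3.3, 3.6]. The lifted functors are the end and coend
$$L'A=\int_S S[LK_SA],\qquad T'(X,v)=\int^S V^ST(X_S)$$
over the poset of subalgebras of $D$. Let $\pi_S$ and $\iota_S$ be their projections and injections. The lifted semantics $\delta':L'P'\Rightarrow P'T'$ is defined by
$$P'(\iota_S)\circ\delta'_{(X,v)}=S[\delta_{X_S}]\circ\pi_S\qquad\text{for all }S. \tag{1}$$

**The two properties** [1, Definitions 1.11, 1.12]. A logic is *one-step complete* if every component of $\delta$ is injective.

For a Boolean algebra $B$, put $Y=\operatorname{Hom}(B,2)$ and let $\eta:B\to2^Y$ be evaluation. The *transpose* of $\delta$ is
$$\delta^\dagger_B:TY\to\operatorname{Hom}(LB,2),\qquad t\mapsto \mathrm{ev}_t\circ\delta_Y\circ L\eta .$$
The transpose $\delta'^\dagger_A$ is given by the same formula, using $L'$, $\delta'$ and the evaluation map $\eta':A\to P'\operatorname{Hom}(A,D)$.

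A logic is *expressive* if every component of its transpose is injective and three side conditions hold:

- the base category has epi–mono factorizations;
- the coalgebra functor ($T$ or $T'$) preserves monomorphisms;
- the logic functor ($L$ or $L'$) has an initial algebra.

As in the proof of [1, Theorem 3.8], we take the class $\mathcal M$ in that definition to be the monomorphisms.

## 4. Proof of Theorem A

The poset of subalgebras has the largest element $D$. Both the end and the coend can be read off at that element.

**Lemma 2.**

*(a) The projection $\pi_D$ identifies $L'A$ with*
$$\{p\in D[L(A^\circ)] : Lq_S(p_d)=0\text{ for all }S\text{ and all }d\notin S\}. \tag{2}$$
*Under this identification, $(L'A)^\circ=L(A^\circ)$ and $(L'h)^\circ=L(h^\circ)$.*

*(b) The injection $\iota_D$ identifies the underlying set of $T'(X,v)$ with $TX$, and $T'f$ with $Tf$.*

*(c) The map $\delta'_{(X,v)}$ is a restriction of $D[\delta_X]$. Hence $(\delta'_{(X,v)})^\circ=\delta_X$.*

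*Proof.* (a) An element of the end is a family of elements $p^S\in S[LK_SA]$ such that, for $S\subseteq R$, the images of $p^S$ and $p^R$ in $R[LK_SA]$ agree. The map $S[LK_SA]\to R[LK_SA]$ is an inclusion. So the conditions with $R=D$ read
$$p^S=D[Lq_S](p^D),$$
and they imply the other conditions by functoriality.

The family is therefore determined by $p^D$. The only constraint on $p^D$ is that each $D[Lq_S](p^D)$ lie in $S[LK_SA]$, and this is (2). Every element of $L(A^\circ)$ satisfies the constraint, because $0,1\in S$. Thus $(L'A)^\circ=L(A^\circ)$. By naturality of $\pi_D$, the map $L'h$ is a restriction of $D[L(h^\circ)]$.

(b) As a set, the coend is the disjoint union of the sets $T(X_S)$, with each element identified with its images in the $T(X_R)$ for $R\supseteq S$. Each class has exactly one representative in $T(X_D)=TX$. Naturality of $\iota_D$ gives $T'f=Tf$.

(c) This is equation (1) for $S=D$. ∎

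**One-step completeness.** By Lemmas 2(c) and 1(a), the map $\delta'_{(X,v)}$ is injective if and only if $\delta_X$ is. Every set admits a labelling, so the first equivalence follows.

**Transposes.** Fix $A\in\mathcal A$. Put $X=\operatorname{Hom}(A,D)$, $Y=\operatorname{Hom}(A^\circ,2)$ and $\Phi=\Phi_A:X\to Y$. Write $\Phi^*:2^Y\to2^X$ for precomposition with $\Phi$. Then $(\eta')^\circ=\Phi^*\circ\eta$, since both sides send $b$ to $u\mapsto u(b)$. For $t\in TX$, Lemma 2 and the naturality of $\delta$ give
$$\big(\delta'^\dagger_A(t)\big)^\circ
=\mathrm{ev}_t\circ\delta_X\circ L\Phi^*\circ L\eta
=\mathrm{ev}_{T\Phi(t)}\circ\delta_Y\circ L\eta
=\delta^\dagger_{A^\circ}\big(T\Phi(t)\big).$$
So $\delta'^\dagger_A$ and $\delta^\dagger_{A^\circ}$ agree up to the bijections $T\Phi$ and $\Phi_{L'A}$. Every Boolean algebra $B$ is a skeleton, namely that of $D[B]$. Hence all components of $\delta'^\dagger$ are injective if and only if all components of $\delta^\dagger$ are.

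**Side conditions.** A morphism $f$ of $\mathsf{Set}_D$ factors through its image, with $y$ labelled by $\bigcap_{f(x)=y}v(x)$. By Lemma 2(b), $T'$ preserves monomorphisms if and only if $T$ does.

It remains to compare initial algebras. We use the usual lifting of adjunctions to categories of algebras (cf. [9]). An $L'$-algebra $(A,\alpha)$ has the $L$-algebra $(A^\circ,\alpha^\circ)$ as its skeleton. By Lemmas 1(a) and 2(a), a homomorphism $h$ between the carriers of two $L'$-algebras is an $L'$-algebra morphism exactly when $h^\circ$ is an $L$-algebra morphism.

Let $(B,\beta)$ be an $L$-algebra. For $A=E[B]$ all the ideals $I_S$ are zero, so (2) gives $L'(E[B])=E[LB]$. Also $L'(D[B])\subseteq D[LB]$. Restricting $D[\beta]$ therefore makes both $E[B]$ and $D[B]$ into $L'$-algebras with skeleton $(B,\beta)$. The bijections of Lemma 1(b) now restrict to
$$\mathrm{Alg}_{L'}(E[B],A)\cong \mathrm{Alg}_L(B,A^\circ),\qquad \mathrm{Alg}_{L'}(A,D[B])\cong \mathrm{Alg}_L(A^\circ,B).$$
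By the first, $E[B]$ is initial if $B$ is. By the second, $A^\circ$ is initial if $A$ is. This proves Theorem A. ∎

**Remark.** The restrictions $L'(D^X)\to D^{TX}$ of $D[\delta_X]$ form a $D$-valued logic for $T$ itself. The same argument applies to it, giving [1, Corollary 3.9], again without hypotheses on the functors.

## 5. A by-product: explicit presentations

A *presentation* [10] of an endofunctor $L$ of a variety consists of a set $\Lambda$ of finitary operation symbols and a set $\Gamma$ of equations of modal depth exactly one. It is required that $LB$ be, naturally in $B$, the algebra generated by the symbols $\heartsuit(b_1,\dots,b_n)$, with $\heartsuit\in\Lambda$ and $b_i\in B$, subject to all instances of $\Gamma$.

In [1, Corollary 2.11], sifted colimits are used to show that $L'$ has a presentation if $L$ does. Finding one is left open for neighbourhood logic and for logics with several modalities [1, §4.2.3 and §5]. Formula (2) gives one in every case.

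Write $\triangle$ for symmetric difference. For a tuple $z=(z_e)_{e\notin S}$, put $o_S(z)=\bigvee_{e\notin S}\chi_e(z_e)$. For $d\notin E$ and a family $\sigma=(\heartsuit_S)_{S\not\ni d}$ of symbols of $\Lambda$, put
$$\theta_{d,\sigma}=\bigwedge_{S\not\ni d}\Big(\heartsuit_S(x^S)\ \triangle\ \heartsuit_S\big(x^S\vee o_S(z^S)\big)\Big).$$
Here the $x^S$ and $z^S$ are disjoint tuples of variables, and operations act on tuples entrywise.

**Theorem B.** *Let $(\Lambda,\Gamma)$ present $L$. Then $L'$ is presented by $\Lambda$, one further symbol $\nabla_{d,\sigma}$ in the variables of each $\theta_{d,\sigma}$, and the following equations:*

*(i) $\heartsuit(x)=\heartsuit(\chi_1x)=\chi_1\heartsuit(x)$ for $\heartsuit\in\Lambda$;*

*(ii) the equations of $\Gamma$, with each variable $x$ replaced by $\chi_1x$;*

*(iii) $\chi_d\nabla_{d,\sigma}=\theta_{d,\sigma}$ and $\chi_0\nabla_{d,\sigma}=\neg\theta_{d,\sigma}$.*

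*In particular, finite presentations lift to finite presentations.*

*Proof.* Let $M$ be the functor so presented. Fix $A$ and put $B=A^\circ$. For $d\neq0$ and $b\in LB$, let $d\cdot b\in D[LB]$ have coordinate $b$ at $d$ and $\neg b$ at $0$. Put
$$N_d=\bigcap_{S\not\ni d}\ker Lq_S .$$
By (2), $d\cdot b\in L'A$ if and only if $b\in N_d$. Moreover, each $p\in L'A$ equals $\bigvee_{d\ne0}d\cdot p_d$, with $p_d\in N_d$.

*Step 1: generators of $N_d$.* For $e\neq0$ we have
$$\chi_e(a)\vee\chi_e(a')=\chi_e\big((a\wedge\chi_ea)\vee(a'\wedge\chi_ea')\big).$$
So the values of $o_S$ in $A$ are closed under joins, and $I_S$ consists of the elements of $B$ below such a value.

The presentation of $L(B/I_S)$ arises from that of $LB$ by identifying $\heartsuit(b)$ and $\heartsuit(b')$ whenever the tuples $b,b'$ agree modulo $I_S$. This means that $b\vee c=b'\vee c$ for some value $c$ of $o_S$. Hence the elements $\heartsuit(b)\triangle\heartsuit(b\vee c)$ generate the ideal $\ker Lq_S$.

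A finite intersection of Boolean ideals is generated by the meets of one generator from each. So for $d\notin E$, the values of the terms $\theta_{d,\sigma}$ generate $N_d$, where $\heartsuit(a)$ is read as $\heartsuit(\chi_1a)\in LB$.

*Step 2: a surjection.* The assignments $\heartsuit(a)\mapsto\heartsuit(\chi_1a)$ and $\nabla_{d,\sigma}(a)\mapsto d\cdot\theta_{d,\sigma}(a)$ respect (i)–(iii). They define a natural homomorphism $\varphi:MA\to L'A$ whose image contains $LB$.

For $d\ne0$, the set $\{b:d\cdot b\in\operatorname{im}\varphi\}$ is an ideal, because
$$d\cdot(b\vee b')=d\cdot b\vee d\cdot b',\qquad d\cdot(b\wedge b')=(d\cdot b)\wedge b'.$$
This ideal contains $1$ if $d\in E$, and it contains $N_d$ by Step 1 if $d\notin E$. So $\varphi$ is surjective.

*Step 3: injectivity.* Equations (i) and (ii) give a Boolean homomorphism $j:LB\to(MA)^\circ$, $\heartsuit(b)\mapsto\heartsuit(b)$, with $\varphi^\circ j=\mathrm{id}$. By (i) and (iii), all coordinates of the generators of $MA$ lie in $\operatorname{im}j$. By Lemma 1, $MA\subseteq D[\operatorname{im}j]$, so $j$ is surjective. Therefore $\varphi^\circ$ is injective, and so is $\varphi$. ∎

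For example, let $D=\{0,\frac12,1\}$ be the three-element Łukasiewicz chain, and take neighbourhood logic, with one unary symbol $\heartsuit$ and no equations. The lifting needs one extra modality $\nabla(x,z)$. Its value is $\frac12$ where $\heartsuit(x)$ and $\heartsuit(x\vee\chi_{1/2}z)$ differ, and $0$ elsewhere.

For a meet-preserving modality, the extra symbols can be avoided by using the axioms of [1, Theorem 4.3]. Put $\tau_d=\bigvee_{e\ge d}\chi_e$.

**Theorem C.** *Suppose $\Lambda$ consists of one unary symbol $\Box$, and $\Gamma$ contains $\Box(x\wedge y)=\Box x\wedge\Box y$. Then $L'$ is presented by $\Box$, the equations (ii), and $\tau_d\Box x=\Box\tau_dx$ for $d\neq0$.*

*Proof.* Let $M$ now be the functor with this presentation, and put
$$\varphi(\Box a)=\bigvee_{d\ne0}d\cdot\Box\tau_da\in D[LB].$$
We have $\Box\tau_{d\vee e}a=\Box\tau_da\wedge\Box\tau_ea$. So, pointwise, the set $\{0\}\cup\{d\ne0:\Box\tau_da=1\}$ is an ideal of the finite lattice $D$, and $\varphi(\Box a)$ is its largest element. Thus $\tau_d\varphi(\Box a)=\Box\tau_da$ for $d\neq0$, and $\varphi(\Box b)=\Box b$ for $b\in B$.

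We obtain a natural homomorphism $\varphi:MA\to D[LB]$. It is injective as in Step 3: in $MA$ we have $\Box b=\tau_1\Box b$ for $b\in B$, and each $\chi_e\Box a$ is a Boolean combination of the $\Box\tau_da$.

To find the image, fix $S$ and let $d^+$ be the least element of $S$ above $d$. The identity
$$\bigvee_{e\notin S}\chi_e(y)=\bigvee_{d\ne0}(\tau_dy\ \triangle\ \tau_{d^+}y)$$
holds in $D$. Taking $y=a$ shows that $\tau_da$ and $\tau_{d^+}a$ agree modulo $I_S$. Taking $y=\varphi(\Box a)$ then shows that
$$n_S(a):=\bigvee_{e\notin S}\chi_e\varphi(\Box a)=\bigvee_{d\ne0}(\Box\tau_da\ \triangle\ \Box\tau_{d^+}a)$$
lies in $\ker Lq_S$. By (2), $\operatorname{im}\varphi\subseteq L'A$.

The elements $n_S(a)$ generate $\ker Lq_S$. Indeed, for $e\notin S$ and $a'=a\vee\neg\chi_ea$ we have $\tau_ea'=1$ and $\tau_{e^+}a'=\neg\chi_ea$. Modulo the ideal generated by the values of $n_S$, we therefore have $\Box1\equiv\Box\neg\chi_ea$, and hence $\Box b\equiv\Box(b\wedge\neg\chi_ea)$. Iterating gives $\Box b\equiv\Box b'$ whenever $b,b'$ agree modulo $I_S$.

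So for $d\notin E$, the ideal $N_d$ is generated by the meets $m=\bigwedge_{S\not\ni d}n_S(a_S)$. Let $g((y_S)_{S\not\ni d})$ be $d$ if $y_S\notin S$ for every $S\not\ni d$, and $0$ otherwise. This operation preserves subalgebras, so it is a term operation. Hence $d\cdot m=g((\varphi(\Box a_S))_S)\in\operatorname{im}\varphi$. As in Step 2, $\operatorname{im}\varphi=L'A$. ∎

The terms $\tau_d$ preserve meets and jointly separate elements, so the unrestricted equation $\Box(x\wedge y)=\Box x\wedge\Box y$ follows from these axioms. This recovers the axiomatizations for Kripke frames and filter frames in [1, §4.2].

**Remark.** Theorem 4.3 of [1] imposes all of $\Gamma$ on arbitrary arguments, provided $\Gamma$ holds in $D$ whenever $\Box$ is read as some $\tau_d$, $d\neq0$. That proviso is not sufficient, which is why we use (ii).

To see this, let $D$ be a finite non-distributive lattice expanded by all $\chi_d$. Let $\Gamma$ consist of $\Box1=1$, meet preservation, and the distributive law for $\Box x,\Box y,\Box z$. The proviso holds. The only maps $D\to D$ that fix $1$ and commute with all $\tau_d$ are the identity and the constant $1$, and the distributive law excludes the identity. So for $A=D$, the unrestricted presentation gives an algebra with one homomorphism to $D$. But $L'D$ has two, since its skeleton $L2$ has four elements.
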